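\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\GEN}{\mathrm{GEN}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\rk}[1]{\mathrm{rk}(#1)}
\newcommand{\len}[1]{\|#1\|}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\boldsymbol{x}}

\begin{document}

\title{OR Circuits Can Beat XOR Circuits in Every Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An $n$-by-$n$ $(0,1)$-matrix defines one linear operator over the
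  boolean semiring and another over $GF_2$. The first is computed by
  OR circuits and the second by XOR circuits. It is known that XOR
  circuits can be almost $n$ times smaller than OR circuits. We prove
  that a growing gap in the opposite direction occurs in every
  constant depth $d\geq 2$. In depth $2$, we give an explicit matrix
  which has an OR circuit with $O(n\log\log n)$ wires but needs
  $\Omega(n\log^2n/\log\log n)$ wires in XOR circuits. This raises the
  known gap from $\log\log\log n$ to $(\log n/\log\log n)^2$. For
  $d\geq 3$, where no growing gap seems to have been known, we give an
  explicit matrix which has a depth-$3$ OR circuit with $6n$ wires but
  no XOR circuits of linear size and constant depth. The lower bounds
  hold even if arbitrary boolean functions are allowed as gates, and
  in each depth they match the size of the smallest superconcentrator.
  The case of unbounded depth remains open.
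\end{abstract}

\section{Introduction}

A basic question about linear operators $\x\mapsto A\x$ is how their
complexity depends on the meaning of ``addition''. The two simplest
choices on bits are OR and XOR, and each has its own way of saving
work. With XOR, an unwanted variable can be cancelled, because
$x\oplus x=0$. With OR, a wanted variable can be counted many times,
because $x\lor x=x$. The power of cancellation is by now well
understood. Much less is known about whether repeated counting can
achieve anything that cancellation cannot.

\subsection{Three kinds of circuits}

A \emph{circuit} is a directed acyclic graph with input nodes of
fan-in $0$ and output nodes of fan-out $0$. Every non-input node is a
gate, and there is no bound on fan-in or fan-out. The \emph{size} of a
circuit is the number of its wires. Its \emph{depth} is the largest
number of wires on a path from an input to an output.

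Let $A$ be a $(0,1)$-matrix. Its columns correspond to inputs and its
rows to outputs. An \emph{OR circuit} for $A$ has only OR gates and
computes $A\x$ over the boolean semiring. An \emph{XOR circuit} for
$A$ has only parity gates and computes $A\x$ over $GF_2$. A
\emph{general circuit} for $A$ also computes $A\x$ over $GF_2$, but its
gates may be arbitrary boolean functions. We write $\OR_d(A)$,
$\XOR_d(A)$ and $\GEN_d(A)$ for the smallest size of such circuits of
depth at most $d$, and drop the subscript if the depth is
unrestricted. Thus $\XOR_d(A)\geq\GEN_d(A)$.

\begin{ex}\label{ex:small}\rm
  The matrix
  \[
  A=\begin{pmatrix}
    1&1&1&0\\ 1&1&0&1\\ 1&0&1&1\\ 0&1&1&1
  \end{pmatrix}
  \]
  has a depth-$2$ OR circuit with the middle gates $x_1\lor x_2$,
  $x_3\lor x_4$, $x_1\lor x_3$ and $x_2\lor x_4$. The first output is
  $(x_1\lor x_2)\lor(x_1\lor x_3)$, and the other three are similar.
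  If we replace all gates by parities, then $x_1$ disappears from the
  first output, and an extra wire is needed to restore it. When an
  output is an OR of $k$ overlapping gates, this kind of repair is
  inclusion--exclusion, and it may use $2^k-1$ terms.
\end{ex}

\subsection{The XOR/OR gap}

The ratio $\OR(A)/\XOR(A)$ can be as large as $\Omega(n/\log^2n)$ for
$n$-by-$n$ matrices. This holds in unbounded depth~\cite{FGJKKK} and in
each constant depth $d\geq2$~\cite{BF}; see~\cite{JS} for the history.
We are concerned with the reverse ratio
\[
\gap_d(n)=\max_A\frac{\XOR_d(A)}{\OR_d(A)}\,,
\]
where the maximum is over all nonzero $n$-by-$n$ $(0,1)$-matrices. We
write $\gap(n)$ for the same quantity in unbounded depth.

\begin{probl}[Find et al.~\cite{FGJKKK}, Jukna and Sergeev~\cite{JS}]
  \label{probl:main}
  Can OR circuits be smaller than XOR circuits by a growing factor?
\end{probl}

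Find et al.\ conjecture that $\gap(n)=n^{1-o(1)}$, but could not prove
any super-constant bound. As evidence, they show that OR circuits
cannot be rewritten as XOR circuits in truly subquadratic time, unless
the strong exponential time hypothesis fails. The only growing gap we
are aware of is in depth $2$, where the survey~\cite{JS} gives
$\gap_2(n)=\Omega(\log\log\log n)$.

The difficulty is that counting does not help: there are as many OR
circuits of a given size as there are XOR circuits. So one has to prove
a lower bound for a highly structured matrix, and lower bounds of this
kind are weak. For explicit matrices over $GF_2$, the highest published
ones that we know are due to G\'al, Hansen, Kouck\'y, Pudl\'ak and
Viola~\cite{GHKPV}. They proved that generator matrices of good codes
need $\Omega(n(\log n/\log\log n)^2)$ wires in depth $2$, and
$\Omega(n\lambda_d(n))$ wires in depth $d\geq3$. Here
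\[
\lambda_3(n)=\log\log n\,,\qquad
\lambda_4(n)=\lambda_5(n)=\log^*n\,,\qquad
\lambda_{d+2}(n)=\lambda_d^*(n)\ \mbox{ for $d\geq4$}\,,
\]
where $f^*(n)$ is the number of times $f$ must be applied to $n$ to
reach a value of at most $1$. All logarithms are binary.

\subsection{Our results}

We answer Problem~\ref{probl:main} affirmatively in every constant
depth:
\[
\gap_2(n)=\Omega\bigg(\Big(\frac{\log n}{\log\log n}\Big)^2\bigg)
\qquad\mbox{and}\qquad
\gap_d(n)=\Omega(\lambda_d(n))\ \mbox{ for every fixed $d\geq3$}\,.
\]
The matrices are explicit, and the lower bounds hold for general
circuits. We do not obtain a growing gap in unbounded depth.

Most of the paper is about depth $2$. Section~\ref{sec:rank} recalls
how the rank of a submatrix restricts a circuit. In
Section~\ref{sec:matrix} we define the \emph{agreement matrix}. It is
an OR of $k=O(\log\log n)$ equality matrices, and hence an XOR of
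$2^k-1$ equality matrices. Each of these corresponds to a partition of
the index set into blocks of equal size. We arrange that there are
$\Omega(\log n/\log\log n)$ widely separated block sizes, each realized
by many partitions in general position (Lemma~\ref{lem:family}). A
middle gate can then be well aligned with only about one of these
partitions (Lemma~\ref{lem:crowded}).

In Section~\ref{sec:scale} we use this to show that every block size
requires its own $\Omega(n\log n)$ wires (Lemma~\ref{lem:main}). In
Section~\ref{sec:two} we add these bounds up and obtain
$\Omega(n\log^2n/\log\log n)$ wires (Theorem~\ref{thm:two}). This
exceeds the depth-$2$ bound of~\cite{GHKPV} by a factor of
$\log\log n$, although our matrix is easy for OR circuits.

Several ingredients of this proof are borrowed from lower bounds for
superconcentrators. Splitting the middle layer according to degree is
standard there~\cite{DDPW,Pudlak,AP,RT}. The random colouring of gates
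goes back to Hansel~\cite{Hansel}, and Radhakrishnan and
Ta-Shma~\cite{RT} used such an argument for their tight depth-$2$
bound, which is the closest relative of ours. Correlated random choices
of inputs and outputs appear in~\cite{PRS}. Our matrix, however, has
all-$0$ submatrices of density $1/\mathrm{polylog}\,n$, so the known
arguments for superconcentrators and codes do not apply to it directly.
The new part is the construction, and the choice of a partition with
which the given circuit is poorly aligned.

Section~\ref{sec:deep} treats depth $d\geq3$, where the argument is
short. We observe that the complement of any Kronecker product of two
$\sqrt n$-by-$\sqrt n$ matrices has a linear-size OR circuit
(Lemma~\ref{lem:kron}), and combine this with the bounds
of~\cite{GHKPV} (Theorem~\ref{thm:deep}). The same observation gives a
sufficient condition for a gap in unbounded depth
(Corollary~\ref{cor:unbounded}).

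Table~\ref{tab:1} at the end lists the parameters used in the
depth-$2$ proof.

\section{Circuits and rank}
\label{sec:rank}

Call a general circuit \emph{layered} if each of its wires goes either
from an input to a middle node, or from a middle node to an output. The
\emph{degree} $\deg(z)$ of a middle node $z$ is the number of wires
entering or leaving it. The size of a layered circuit is the sum of
these degrees. Let $w(A)$ be the smallest size of a layered circuit
for~$A$.

\begin{obs}\label{obs:layered}
  $\GEN_2(A)\geq w(A)/2$.
\end{obs}

\begin{proof}
  Take a depth-$2$ circuit. An inner node that no input can reach
  computes a constant, and can be absorbed into its successors. An
  inner node that reaches no output can be deleted. After this, no wire
  joins two inner nodes. It remains to subdivide each wire that joins
  an input directly to an output.
\end{proof}

For a set $X$ of inputs and a set $Y$ of outputs, let $A[Y,X]$ be the
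corresponding submatrix of $A$. Ranks are taken over $GF_2$. The
following well-known fact (cf.~\cite{Valiant}) is the only way in which
we use the correctness of a circuit.

\begin{lem}\label{lem:cut}
  Let $Z$ be a set of middle nodes in a layered circuit for $A$. If
  every path from $X$ to $Y$ passes through $Z$, then
  $\rk{A[Y,X]}\leq|Z|$.
\end{lem}

\begin{proof}
  Set all inputs outside $X$ to $0$. Every middle node outside $Z$ with
  a wire to $Y$ then computes a constant. So the vector of outputs in
  $Y$ is determined by the $|Z|$ bits computed in $Z$. This vector takes
  $2^{\rk{A[Y,X]}}$ different values.
\end{proof}

\begin{lem}\label{lem:sum}
  If $B$ contains $t$ copies of $A$ as submatrices, no two of which
  share a row or a column, then $w(B)\geq t\cdot w(A)$.
\end{lem}

\begin{proof}
  Take a layered circuit for $B$ and one copy of $A$. Set the inputs
  outside this copy to $0$, and delete the outputs outside it. We obtain
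  a layered circuit for $A$, each wire of which touches an input or an
  output of the copy. Different copies therefore use disjoint sets of
  wires.
\end{proof}

\section{The agreement matrix}
\label{sec:matrix}

Fix an integer $r\geq8$, and set
\[
k=49r\,,\qquad g=100r\,,\qquad v=\lceil 2^r/r\rceil\,.
\]
A \emph{point} is a binary string divided into $k$ \emph{fields}. There
are $r$ \emph{tuning fields}, of lengths $g,2g,4g,\ldots,2^{r-1}g$, and
$48r$ \emph{switch fields}, each of length $gv$. The total length is
$L=g(2^r-1+48rv)$, and hence
\begin{equation}\label{eq:L}
  4800\,r2^r\leq L\leq 10^4\,r2^r\,.
\end{equation}
The number of points is $n=2^L$.

\begin{dfn}\rm
  The \emph{agreement matrix} $A_r$ is the $n$-by-$n$ matrix whose rows
  and columns are indexed by points, with $A_r[q,p]=1$ iff $p$ and $q$
  coincide in at least one field.
\end{dfn}

\begin{obs}\label{obs:or}
  $\OR_2(A_r)\leq 2kn$.
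\end{obs}

\begin{proof}
  For each field and each of its values, take one OR gate. Connect it
  with all inputs and all outputs having this value in this field. Each
  input and each output receives $k$ wires.
\end{proof}

For a set $S$ of fields, let $\len{S}$ be their total length. This is
always a multiple of $g$. An \emph{$S$-block} is a maximal set of points
that coincide in all fields of $S$. There are $2^{\len{S}}$ such blocks,
each of size $2^{L-\len{S}}$. Let $E_S$ be the $(0,1)$-matrix with
$E_S[q,p]=1$ iff $p$ and $q$ lie in the same $S$-block. Then
$\rk{E_S}=2^{\len{S}}$. If two points coincide in exactly $t$ fields,
then they share an $S$-block for $2^t-1$ nonempty sets $S$, and this
number is odd iff $t\geq1$. Hence,
\begin{equation}\label{eq:incl}
  A_r=\bigoplus_{S\neq\emptyset}E_S\,.
\end{equation}

The tuning fields let us adjust the size of blocks, and the switch
fields supply many different partitions with the same block size. Put
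\[
\Lambda=6rgv\qquad\mbox{and}\qquad\theta=2^{-\Lambda/4}\,,
\]
and note that $\Lambda\geq600\,r2^r$. For $j=0,1,\ldots,2^r-1$, put
\[
b_j=2^{L-g(24rv+j)}\,.
\]

\begin{lem}\label{lem:family}
  For every $j\in\{0,\ldots,2^r-1\}$ there is a family $\F_j$ of $2^{4r}$
  nonempty sets of fields with the following properties.
  \begin{enumerate}
  \item For each $S\in\F_j$, the $S$-blocks have size $b_j$.
  \item If $S,T\in\F_j$ are distinct, then every $S$-block meets every
    $T$-block in at most $\theta^4b_j$ points.
  \end{enumerate}
\end{lem}

\begin{proof}
  A Hamming ball of radius $h/4$ in $\{0,1\}^h$ has at most
  $2^{H(1/4)h}\leq2^{5h/6}$ elements, where $H$ is the binary entropy
  function. Taking $h=24r$, we can therefore greedily choose $2^{4r}$
  words of length $24r$ with pairwise distances at least $6r$.

  Split the switch fields into $24r$ pairs. With each chosen word
  associate a set $S$ as follows. From the $i$th pair, take the first or
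  the second field according to the $i$th bit of the word. Then add the
  tuning fields given by the binary expansion of $j$. We have
  $\len{S}=g(24rv+j)$, which is the first property.

  If $S$ and $T$ come from different words, then $T\setminus S$ contains
  at least $6r$ switch fields. So $\len{S\cup T}\geq\len{S}+\Lambda$. A
  nonempty intersection of an $S$-block and a $T$-block is an
  $(S\cup T)$-block, and thus has at most $2^{-\Lambda}b_j=\theta^4b_j$
  points.
\end{proof}

Let $V$ be a set of points and $S\in\F_j$. Say that a point $p\in V$ is
\emph{$S$-crowded in $V$} if the $S$-block of $p$ contains at least
$\theta b_j$ points of $V$. If $V$ is itself an $S$-block, then all its
points are $S$-crowded. The next lemma says that a set which is not much
larger than a block cannot be crowded in many partitions at once.

\begin{lem}\label{lem:crowded}
  If $|V|\leq2^gb_j$, then there are at most $2|V|$ pairs $(p,S)$ such
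  that $S\in\F_j$ and $p$ is $S$-crowded in~$V$.
\end{lem}

\begin{proof}
  Write $b=b_j$. Call an $S$-block with $S\in\F_j$ \emph{rich} if it
  contains at least $\theta b$ points of $V$. We may assume that a rich
  block exists, so that $|V|\geq\theta b$. Each $S$ has at most
  $2^g/\theta$ rich blocks. Hence, the total number $R$ of rich blocks is
  at most $2^{4r+g}/\theta=2^{104r}/\theta$.

  Let $t(p)$ be the number of rich blocks containing $p$. The number of
  pairs we have to bound is $\sum_{p\in V}t(p)$. Two different rich
  blocks share at most $\theta^4b$ points, by Lemma~\ref{lem:family}.
  Since $\theta\leq2^{-208r}$, we obtain
  \[
  \sum_{p\in V}t(p)(t(p)-1)\leq R^2\theta^4b\leq2^{208r}\theta^2b
  \leq\theta b\leq|V|\,.
  \]
  The lemma follows, because $t\leq1+t(t-1)$ for every integer $t\geq0$.
\end{proof}

\section{Wires at one scale}
\label{sec:scale}

We now show that every block size $b_j$ forces many wires at middle
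nodes of degree about $b_j$. Put
\[
D=2^{3r}\qquad\mbox{and}\qquad\eta=2^{-50r}\,.
\]
Note that $\eta^2=2^{-g}$, $2^k\eta=2^{-r}$ and $D\leq2^k$.

\begin{lem}\label{lem:main}
  Take a layered circuit for $A_r$ with at most $Dn$ wires, and let
  $j\in\{0,\ldots,2^r-1\}$. Then at least $\Lambda n/800$ wires touch
  middle nodes $z$ with $b_j<\deg(z)\leq2^gb_j$.
\end{lem}

\begin{proof}
  Write $b=b_j$ and $K=n/b$. Call a middle node $z$ \emph{light} if
  $\deg(z)\leq b$, \emph{heavy} if $\deg(z)>2^gb$, and \emph{medium}
  otherwise. The number of heavy nodes is at most
  \begin{equation}\label{eq:heavy}
    \frac{Dn}{2^gb}=D\eta^2K\,.
  \end{equation}
  Suppose, to the contrary, that fewer than $\Lambda n/800$ wires touch
  medium nodes. We will find a submatrix of rank about $\eta K$ whose
  inputs and outputs are connected only through heavy nodes. This will
  contradict Lemma~\ref{lem:cut}.

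  For a point $p$, let $N(p)$ be the set of middle nodes adjacent to the
  input $p$ or to the output $p$. Let $s(p)$ be the number of medium
  nodes in $N(p)$. Two points $p$ and $q$, possibly equal, \emph{share} a
  node $z$ if $z\in N(p)\cap N(q)$. For a middle node $z$, put
  $V(z)=\{p\colon z\in N(p)\}$. Then $|V(z)|\leq\deg(z)$, and
  \begin{equation}\label{eq:sums}
    \sum_p|N(p)|=\sum_z|V(z)|\leq Dn\,,\qquad
    \sum_ps(p)<\Lambda n/800\,.
  \end{equation}

  \medskip\noindent{\bf Step 1}: Choice of the partition.
  Apply Lemma~\ref{lem:crowded} to $V(z)$ for every non-heavy node $z$.
  By (\ref{eq:sums}), there are at most $2Dn$ triples $(p,z,S)$ such that
  $z$ is not heavy, $S\in\F_j$, and $p$ is $S$-crowded in $V(z)$. So some
  $S\in\F_j$ occurs in at most $2Dn/2^{4r}\leq n/100$ of these triples.
  Fix this $S$. From now on, a \emph{block} means an $S$-block. There are
  $K$ blocks, each of size $b$.

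  Call a point $p$ \emph{good} if
  \begin{itemize}
  \item $p$ is not $S$-crowded in $V(z)$ for any non-heavy node
    $z\in N(p)$,
  \item $|N(p)|\leq100D$, and
  \item $s(p)\leq\Lambda/8$.
  \end{itemize}
  Each condition fails for at most $n/100$ points: the first by the
  choice of $S$, and the other two by (\ref{eq:sums}). Call a block
  \emph{good} if at least half of its points are good. At least $0.94K$
  blocks are then good.

  Put $\delta=100D\theta$. The first two conditions imply that
  \begin{equation}\label{eq:share}
    \mbox{a good point shares a non-heavy node with at most $\delta b$
      points of its own block.}
  \end{equation}
  Since $\Lambda\geq600\,r2^r$, the number $\delta$ is very small. We will
  only need that
  \begin{equation}\label{eq:delta}
    16\,\delta\,2^{\Lambda/8}=1600\cdot2^{3r-\Lambda/8}\leq\frac1{10}
    \qquad\mbox{and}\qquad\delta\leq\eta^2\,.
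  \end{equation}

  \medskip\noindent{\bf Step 2}: Colouring the medium nodes.
  Colour each medium node red or blue, uniformly and independently at
  random. Define
  \[
  \rho(p)=\begin{cases}
    2^{s(p)}&\mbox{if $p$ is good and all medium nodes in $N(p)$ are red;}\\
    0&\mbox{otherwise,}
  \end{cases}
  \]
  and define $\beta(p)$ in the same way with blue in place of red. For a
  good point $p$ we have $\E\rho(p)=\E\beta(p)=1$. If $p$ and $q$ share a
  medium node, then $\rho(p)\beta(q)=0$. If they do not, then $\rho(p)$
  and $\beta(q)$ are independent. In both cases,
  \begin{equation}\label{eq:pair}
    \E\,[\rho(p)\beta(q)]\leq1\,.
  \end{equation}
  For a block $U$, let $\rho(U)$ and $\beta(U)$ be the sums of these
  weights over the points of $U$. Call $U$ \emph{usable} if
  $\rho(U)\geq b/4$ and $\beta(U)\geq b/4$.

  \begin{clm}\label{clm:usable}
    The expected number of usable blocks is at least $3K/4$.
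  \end{clm}

  \begin{proof}[Proof of Claim]
    Let $U$ be a good block, so that $\E\rho(U)\geq b/2$. Points that
    share no medium node have independent weights. By (\ref{eq:share}),
    at most $\delta b^2$ ordered pairs $(p,q)$ of good points of $U$ do
    share one. For each such pair,
    $\E[\rho(p)\rho(q)]\leq2^{s(q)}\,\E\rho(p)\leq2^{\Lambda/8}$. So the
    variance of $\rho(U)$ is at most $\delta b^22^{\Lambda/8}$. By
    Chebyshev's inequality and (\ref{eq:delta}), we have $\rho(U)<b/4$
    with probability at most $1/10$. The same holds for $\beta(U)$. Thus
    a good block is usable with probability at least $0.8$, and
    $0.8\cdot0.94>3/4$.
  \end{proof}

  \noindent{\bf Step 3}: Picking inputs and outputs.
  Given the colouring, select each usable block independently with
  probability $\eta$. In each selected block $U$, pick one input $p\in U$
  with probability $\rho(p)/\rho(U)$, and independently one output
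  $q\in U$ with probability $\beta(q)/\beta(U)$. Only good points can be
  picked. By Claim~\ref{clm:usable}, the expected number of selected
  blocks is at least $3\eta K/4$.

  Say that a pair of points $(p,q)$ is \emph{picked} if $p$ is picked as
  an input and $q$ as an output. Given the colouring, this happens with
  probability at most $16\eta\rho(p)\beta(q)/b^2$ if $p$ and $q$ lie in the
  same block, and at most $16\eta^2\rho(p)\beta(q)/b^2$ otherwise.
  Averaging over the colouring and using (\ref{eq:pair}), we obtain
  \begin{equation}\label{eq:picked}
    \Pr[\mbox{$(p,q)$ is picked}]\leq\begin{cases}
      16\eta/b^2&\mbox{if $p$ and $q$ lie in the same block;}\\
      16\eta^2/b^2&\mbox{otherwise.}
    \end{cases}
  \end{equation}

  Call an ordered pair $(p,q)$ of good points a \emph{conflict} if $p$
  and $q$ share a light node, or if $E_T[q,p]=1$ for some set of fields
  $T\neq S$ with $\len{T}\geq\len{S}$.

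  \begin{clm}\label{clm:conflicts}
    The expected number of picked conflicts is at most $\eta K/4$.
  \end{clm}

  \begin{proof}[Proof of Claim]
    The number of pairs sharing a light node is at most the sum of
    $|V(z)|^2$ over all light nodes $z$, and this sum is at most $Dnb$.
    Each matrix $E_T$ with $\len{T}\geq\len{S}$ has at most $nb$ ones. So
    the total number of conflicts is at most $(D+2^k)nb\leq2^{k+1}nb$.

    Now consider conflicts whose points lie in the same block. By
    (\ref{eq:share}), at most $\delta nb$ of them are due to light nodes.
    If $T\neq S$ and $\len{T}\geq\len{S}$, then $T\not\subseteq S$, and
    hence $\len{S\cup T}\geq\len{S}+g$. Such a set $T$ therefore causes at
    most $2^{-g}nb=\eta^2nb$ conflicts inside blocks. By
    (\ref{eq:delta}), there are at most $2^{k+1}\eta^2nb$ conflicts inside
    blocks altogether.

    By (\ref{eq:picked}), the expected number of picked conflicts is at
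    most
    \[
    \frac{16\eta^2}{b^2}\cdot2^{k+1}nb+\frac{16\eta}{b^2}\cdot2^{k+1}\eta^2nb
    \leq2^{k+6}\eta^2K=2^{6-r}\eta K\leq\eta K/4\,.\qedhere
    \]
  \end{proof}

  For each picked conflict $(p,q)$, discard the block of $p$, together
  with the input and the output picked in it. The expected number of
  selected blocks that remain is at least $\eta K/2$. Fix an outcome in
  which $m\geq\eta K/2$ blocks remain. Let $X$ and $Y$ be the sets of
  inputs and outputs picked in them. No pair in $X\times Y$ is a
  conflict.

  \medskip\noindent{\bf Step 4}: Comparing the rank with the cut.
  Restrict the identity (\ref{eq:incl}) to the rows $Y$ and the columns
  $X$. Since there are no conflicts, all terms $E_T$ with $T\neq S$ and
  $\len{T}\geq\len{S}$ vanish. The term $E_S$ becomes an $m$-by-$m$
  permutation matrix, because each remaining block contributes exactly
  one input and one output. Every other term has $\len{T}\leq\len{S}-g$,
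  and so has rank at most $2^{-g}K=\eta^2K$. Hence,
  \[
  \rk{A_r[Y,X]}\geq m-2^k\eta^2K\geq\eta K/2-2^k\eta^2K\,.
  \]
  On the other hand, no path from $X$ to $Y$ passes through a light node,
  since its ends would form a conflict. No such path passes through a
  medium node either, since this node would be both red and blue. By
  Lemma~\ref{lem:cut} and (\ref{eq:heavy}), we have
  $\rk{A_r[Y,X]}\leq D\eta^2K$. The two bounds together give
  \[
  1/2\leq(2^k+D)\eta\leq2^{1-r}\,,
  \]
  which is false for $r\geq8$. This proves Lemma~\ref{lem:main}.
\end{proof}

\section{The gap in depth $2$}
\label{sec:two}

Since $b_{j-1}=2^gb_j$, the degree ranges in Lemma~\ref{lem:main} are
disjoint for different $j$. We can therefore add the bounds.

\begin{cor}\label{cor:w}
  For every $r\geq8$, we have $w(A_r)\geq\frac34\,r4^rn$.
\end{cor}

\begin{proof}
  Take a layered circuit for $A_r$. If it has more than $Dn=8^rn$ wires,
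  there is nothing to prove. Otherwise, Lemma~\ref{lem:main} applies to
  each of the $2^r$ values of $j$. Every wire touches exactly one middle
  node. So the circuit has at least $2^r\Lambda n/800\geq\frac34\,r4^rn$
  wires.
\end{proof}

\begin{thm}[Depth $2$]\label{thm:two}
  For every sufficiently large $N$ there is an explicit $N$-by-$N$
  $(0,1)$-matrix $A$ such that
  \[
  \OR_2(A)=O(N\log\log N)\qquad\mbox{and}\qquad
  \GEN_2(A)=\Omega\bigg(\frac{N\log^2N}{\log\log N}\bigg)\,.
  \]
  In particular, $\gap_2(N)=\Omega((\log N/\log\log N)^2)$.
\end{thm}

\begin{proof}
  Take the largest $r$ for which the order $n$ of $A_r$ is at most $N$.
  Applying (\ref{eq:L}) to $r$ and to $r+1$ gives $\log N=\Theta(r2^r)$.
  Hence, $r=\Theta(\log\log N)$ and $r4^r=\Theta(\log^2N/\log\log N)$.

  Let $A$ be the block-diagonal matrix consisting of
  $t=\lfloor N/n\rfloor$ copies of $A_r$, padded with zeroes. Note that
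  $tn\geq N/2$. Observation~\ref{obs:or} gives $\OR_2(A)\leq98\,rN$. By
  Observation~\ref{obs:layered}, Lemma~\ref{lem:sum} and
  Corollary~\ref{cor:w},
  \[
  \GEN_2(A)\geq\tfrac12\,t\cdot w(A_r)\geq\tfrac3{16}\,r4^rN\,.\qedhere
  \]
\end{proof}

\begin{rem}\rm
  In the OR circuit for $A_r$, each input and each output has $k$ wires.
  The identity (\ref{eq:incl}) turns it into a depth-$2$ XOR circuit with
  $2^k-1$ wires per input and output. Corollary~\ref{cor:w} shows that
  $2^{\Omega(k)}$ wires are necessary on average. Thus, in depth $2$, the
  exponential cost of inclusion--exclusion cannot be avoided, even with
  non-linear gates.
\end{rem}

\begin{rem}\rm
  Nothing in the proof depends on the characteristic. Over any field we
  have $A_r=\sum_{S\neq\emptyset}(-1)^{|S|+1}E_S$, and Lemma~\ref{lem:cut}
  holds for linear circuits with arbitrary coefficients. So the lower
  bound of Theorem~\ref{thm:two} holds for depth-$2$ linear circuits over
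  every field.
\end{rem}

\section{Deeper circuits and Kronecker products}
\label{sec:deep}

The \emph{complement} $\overline{M}$ of a $(0,1)$-matrix $M$ is obtained
by flipping all its entries. Over $GF_2$, a matrix and its complement
have almost the same complexity.

\begin{obs}\label{obs:compl}
  If $M$ has at most $n$ rows and at most $n$ columns, and $d\geq2$, then
  $\GEN_d(M)\leq\GEN_d(\overline{M})+2n$. The same holds for XOR circuits,
  and in unbounded depth.
\end{obs}

\begin{proof}
  Compute the parity of all inputs by one new gate, and add it to every
  output.
\end{proof}

For OR circuits this is far from true. Recall that the Kronecker product
$P\otimes Q$ has the entry $P[i,j]\cdot Q[i',j']$ in row $(i,i')$ and
column $(j,j')$. The following lemma is close in spirit to the
linear-size depth-$3$ OR circuits that Find et al.~\cite{FGJKKK} give for
certain Kronecker products, and that Sergeev~\cite{Sergeev} gives for
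complements of certain hard matrices.

\begin{lem}\label{lem:kron}
  If $P$ and $Q$ are $(0,1)$-matrices with at most $m$ rows and at most $m$
  columns, then $\OR_3(\overline{P\otimes Q})\leq6m^2$.
\end{lem}

\begin{proof}
  An entry of $\overline{P\otimes Q}$ is $1$ iff $P[i,j]=0$ or
  $Q[i',j']=0$. On the first layer, compute
  \[
  u_j=\bigvee_{j'}x_{j,j'}\qquad\mbox{and}\qquad
  u'_{j'}=\bigvee_jx_{j,j'}\,.
  \]
  On the second layer, compute
  \[
  y_i=\bigvee_{j\colon P[i,j]=0}u_j\qquad\mbox{and}\qquad
  y'_{i'}=\bigvee_{j'\colon Q[i',j']=0}u'_{j'}\,.
  \]
  The output $(i,i')$ is then $y_i\lor y'_{i'}$. Each of the three layers
  uses at most $2m^2$ wires.
\end{proof}

So it is enough to find a Kronecker product that is hard over $GF_2$.
Error-correcting codes provide one.

\begin{thm}[G\'al et al.~\cite{GHKPV}]\label{thm:codes}
  Let $d\geq3$ and $\alpha>0$ be constants. Suppose that $t\geq\alpha n$,
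  and that a map $C:\{0,1\}^t\to\{0,1\}^n$ sends any two distinct vectors
  to vectors differing in at least $\alpha n$ positions. Then every
  depth-$d$ circuit with arbitrary gates computing $C$ has
  $\Omega(n\lambda_d(n))$ wires.
\end{thm}

\begin{thm}[Depth $3$ and more]\label{thm:deep}
  For every sufficiently large $N$ there is an explicit $N$-by-$N$
  $(0,1)$-matrix $B$ such that $\OR_3(B)\leq6N$ and, for every fixed
  $d\geq3$,
  \[
  \GEN_d(B)=\Omega(N\lambda_d(N))\,.
  \]
  In particular, $\gap_d(N)=\Omega(\lambda_d(N))$.
\end{thm}

\begin{proof}
  Justesen's codes~\cite{Justesen} give an absolute constant $c>0$ and an
  explicit $m$-by-$t$ matrix $G$ with $c\sqrt N\leq m\leq\sqrt N$ and
  $cm\leq t\leq m$, such that $G\x$ has at least $cm$ ones for every
  nonzero $\x\in\{0,1\}^t$. Let $B$ be the matrix $\overline{G\otimes G}$,
  padded with zero rows and columns. Lemma~\ref{lem:kron} gives
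  $\OR_3(B)\leq6N$.

  The matrix $G\otimes G$ maps a $t$-by-$t$ array $X$ to $GXG^{\top}$. If
  $X\neq0$, then $GX$ has at least $cm$ nonzero rows. Each of them yields
  a row of $GXG^{\top}$ with at least $cm$ ones. Hence,
  Theorem~\ref{thm:codes} applies with $n=m^2$ and $\alpha=c^2$. Together
  with Observation~\ref{obs:compl}, it gives
  \[
  \GEN_d(B)\geq\GEN_d(G\otimes G)-2N=\Omega(N\lambda_d(N))\,.\qedhere
  \]
\end{proof}

Lemma~\ref{lem:kron} and Observation~\ref{obs:compl} also have a
consequence for unbounded depth.

\begin{cor}\label{cor:unbounded}
  For all $m$-by-$m$ $(0,1)$-matrices $P$ and $Q$, and $n=m^2$, we have
  \[
  \XOR(P\otimes Q)\leq(6\cdot\gap(n)+2)\,n\,.
  \]
\end{cor}

Thus, if $\gap(n)$ is bounded, then multiplying an $m$-by-$m$ matrix of
variables by any fixed matrix over $GF_2$ takes only $O(m^2)$ additions.

\section{Conclusion and open problems}

We have shown that, in every constant depth, OR circuits can be smaller
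by a growing factor than XOR circuits, and even than circuits with
arbitrary gates computing the operator over $GF_2$.

Our lower bounds are as high as an argument based only on disjoint paths
can make them. A superconcentrator joins any two equally large sets of
inputs and outputs by vertex-disjoint paths, so it satisfies the
conclusion of Lemma~\ref{lem:cut} for every matrix. The smallest
superconcentrators have $\Theta(n\log^2n/\log\log n)$ wires in depth
$2$~\cite{RT}, and $\Theta(n\lambda_d(n))$ wires in depth
$d\geq3$~\cite{DDPW,Pudlak,AP}. These are exactly the lower bounds in
Theorems~\ref{thm:two} and~\ref{thm:deep}. In particular, the following
question needs a different method.

\begin{probl}
  Is $\gap_2(n)=n^{\Omega(1)}$?
\end{probl}

In unbounded depth, Problem~\ref{probl:main} is still open. By
Corollary~\ref{cor:unbounded}, a positive answer to the next question
would settle it. The matrices do not have to be explicit.

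\begin{probl}
  Are there $m$-by-$m$ matrices $P$ and $Q$ for which
  $\XOR(P\otimes Q)/m^2$ tends to infinity?
\end{probl}

Finally, the OR circuit in Theorem~\ref{thm:deep} has depth $3$. We do not
know whether depth $2$ would suffice there.

\begin{probl}
  Are there $n$-by-$n$ matrices $A$ with $\OR_2(A)=O(n)$ such that
  $\XOR_d(A)$ is super-linear for every fixed~$d$?
\end{probl}

\begin{table}[htbp]
  \caption{Parameters of the depth-$2$ proof. All are functions of one
    integer $r=\Theta(\log\log n)$.}
  \begin{center}
    \begin{tabular}{p{0.1\textwidth}p{0.22\textwidth}p{0.58\textwidth}}
      \hline
      Symbol & Value & Role\\
      \hline\hline
      $k$ & $49r$ & Number of fields in a point.\\
      $g$ & $100r$ & Every field length is a multiple of $g$.\\
      $v$ & $\lceil2^r/r\rceil$ & A switch field has length $gv$.\\
      $L$ & $g(2^r-1+48rv)$ & Length of a point; $n=2^L$.\\
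      $b_j$ & $2^{L-g(24rv+j)}$ & Block size at scale $j$, where
      $0\leq j<2^r$.\\
      $\Lambda$ & $6rgv$ & Blocks of different partitions in $\F_j$ overlap
      in at most a $2^{-\Lambda}$ fraction; $\Lambda=\Theta(\log n)$.\\
      $\theta$ & $2^{-\Lambda/4}$ & Density at which a point becomes
      crowded.\\
      $D$ & $2^{3r}$ & The circuit is assumed to have at most $Dn$ wires.\\
      $\eta$ & $2^{-50r}$ & Probability of selecting a usable block.\\
      \hline\hline
    \end{tabular}
  \end{center}
  \label{tab:1}
\end{table}

\end{document}
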